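# Sharp uniform bounds for the critical-order Lane–Emden system on arbitrary smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $(-\Delta)^{n/2}u=v^p$, $(-\Delta)^{n/2}v=u^q$ with Navier conditions in a smooth bounded domain of $\mathbb R^n$, $n\ge2$. We prove $\|v\|_\infty\le C(1+p^{-1}\log q)$, and the symmetric bound for $u$, with no assumption on the shape of the domain, the ratio of the exponents, or the energy. This order of growth is optimal. As $p,q\to\infty$ we obtain an explicit asymptotic bound, which in even dimensions is attained in every domain. Convexity is removed by a new boundary monotonicity theorem.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a smooth bounded connected open set, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $\kappa>0$ and consider

$$(-\Delta)^{n/2}u=v^p,\quad(-\Delta)^{n/2}v=u^q,\quad u,v>0\ \text{ in }\Omega,\qquad p,q\ge1,\quad pq\ge1+\kappa. \tag{1.1}$$

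Write $n=2k+2s$, with $k$ an integer and $s\in\{\frac12,1\}$. As in [DW], the operator is $(-\Delta)^s\circ(-\Delta)^k$. The Navier conditions require $(-\Delta)^ju$ and $(-\Delta)^jv$, $0\le j\le k$, to vanish on $\partial\Omega$, and outside $\Omega$ when $n$ is odd.

Let $G_\sigma$ be the Dirichlet Green operator of $(-\Delta)^\sigma$, and put $\mathcal G=G_1^kG_s$. By a *solution* we mean a pair $u,v\in C(\overline\Omega)$, positive in $\Omega$, with $u=\mathcal G(v^p)$ and $v=\mathcal G(u^q)$. By the maximum principle this includes all classical solutions. For even $n$, a *least-energy solution* is a solution minimizing $E=\int u^{q+1}=\int v^{p+1}$.

### Previous results

**Dimensions $n\ge3$.** Dai and Wu [DW] proved that $\|u\|_\infty\le C(\Omega,\kappa,K)$ if $\Omega$ is strictly convex and $p\le Kq$. The scalar equation had been treated, also under convexity, in [DD, CW]. For least-energy scalar solutions with $n=4$, see [Ta, BEG]. Convexity is used to move planes near the boundary. The usual remedy, the Kelvin transform, does not preserve Navier conditions; see [BE, Remark 1.2].

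**Dimension two.** Kamburov and Sirakov [KS1, KS2] proved uniform bounds in every smooth domain for comparable exponents. In [KS2] they showed that $\|v\|_\infty\asymp\log q$ on the disk when $p=1$. They conjectured the bound $C\log(pq)$ in general, and asked for the optimal relation between $p$ and $q$ that guarantees boundedness.

The strongest planar results I know are those of Guo and Pu [GP]. For $q\ge p\ge2$ they prove $\|u\|_\infty\le C$ and $\|v\|_\infty\le C(1+p^{-1}\log q)$ under the energy hypothesis $pE\le E_0$. On the disk they prove the two-sided estimate and determine the peak heights. For comparable exponents and bounded $pE$ they find the limiting heights $e^{p/(p+q)}$ and $e^{q/(p+q)}$, extending the scalar value $\sqrt e$ of [AG, DGIP, Th]. The energy hypothesis is a real restriction, since non-simply connected domains carry solutions with arbitrarily many peaks [EMP].

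### New results

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\Omega,\kappa$.

**Theorem 1.** *Every solution of (1.1) satisfies*

$$c\le\|u\|_\infty\le C\Big(1+\frac{\log p}{q}\Big),\qquad c\le\|v\|_\infty\le C\Big(1+\frac{\log q}{p}\Big).$$

*Both upper bounds are attained, up to a constant factor, by*

* *(a) every least-energy solution, if $n$ is even and $\Omega$ is arbitrary;*
* *(b) every radially nonincreasing solution, if $n\ge3$ and $\Omega$ is a ball.*

*Such solutions exist for all admissible $p,q$.*

Thus in cases (a) and (b), the solutions corresponding to a set of admissible exponents are uniformly bounded **if and only if** $\log\max\{p,q\}/\min\{p,q\}$ is bounded on that set. For $n=2$ this proves the conjecture of [KS2] and answers their question in every smooth domain.

To state the sharp constants, define

$$\psi(\lambda)=\int_1^\lambda\min\Big\{1-\frac1\sigma,\frac2n\Big\}\,d\sigma\quad(\lambda\ge1),\qquad \Lambda=\psi^{-1}:[0,\infty)\to[1,\infty).$$

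**Theorem 2.** *Along any sequence of solutions with $\min\{p,q\}\to\infty$,*

$$\|u\|_\infty\le(1+o(1))\,e^{\frac p{p+q}}\Lambda\Big(\frac{\log p}q\Big),\qquad \|v\|_\infty\le(1+o(1))\,e^{\frac q{p+q}}\Lambda\Big(\frac{\log q}p\Big).$$

*If $n$ is even, least-energy solutions give asymptotic equality in both bounds, in every $\Omega$.*

In particular, positive solutions of $(-\Delta)^{n/2}u=u^p$ satisfy $\limsup_{p\to\infty}\|u\|_\infty\le\sqrt e$ in every dimension and every smooth domain, whatever their energy. For odd $n$, I do not claim that the constants in Theorem 2 are attained.

The next theorem removes convexity. It extends the planar boundary estimate of de Figueiredo, Lions and Nussbaum [FLN] to all critical-order Navier problems.

**Theorem 3.** *Let $n\ge3$. There is $\delta=\delta(\Omega)>0$ with the following property. Let $F_1,F_2:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz. Let $u,v\in C(\overline\Omega)$ be positive in $\Omega$, with $u=\mathcal GF_1(v)$ and $v=\mathcal GF_2(u)$. Then*

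$$\mathbf e\cdot\nabla u(x)\ge0,\quad \mathbf e\cdot\nabla v(x)\ge0\qquad\text{whenever } x\in\Omega,\ d(x)<\delta,\ |\mathbf e|=1,\ |\mathbf e-\nabla d(x)|<\delta.$$

The proof uses moving spheres in integral form, a method going back to [CLO, Li]. The new point is to verify the required kernel inequalities without conformal invariance of the boundary conditions. The logarithmic part of the kernel transforms exactly under inversion. The regular part is a sum of potentials of measures outside $\Omega$, and all of these terms have the favourable sign to leading order.

## 2. The Green kernel

We show below that the kernel of $\mathcal G$ has singularity $\gamma\log\frac1{|x-y|}$, with $\gamma=\gamma(n)>0$. Write

$$G=\gamma^{-1}\mathcal G,\qquad H(x,y)=G(x,y)+\log|x-y|.$$

After a dilation, $\operatorname{diam}\Omega<1$, and the system reads $u=\gamma'Gv^p$, $v=\gamma'Gu^q$ for a constant $\gamma'>0$. Multiply $u$ and $v$ by $\gamma'^{(p+1)/(pq-1)}$ and $\gamma'^{(q+1)/(pq-1)}$ respectively. These factors lie in $[c,C]$ and tend to $1$ as $p,q\to\infty$. We may therefore assume

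$$u=G(v^p),\qquad v=G(u^q),\qquad \operatorname{diam}\Omega<1.$$

Fix a small $r_0>0$ such that $\Omega$ has interior and exterior tangent balls of radius $2r_0$ at every boundary point. Let $\nu$ be the inward gradient of the signed distance, defined within distance $r_0$ of $\partial\Omega$.

We use the following known facts for $n\ge3$ and $\sigma\in\{\frac12,1\}$; see [W, Z] for $\sigma=1$ and [CS, Ku] for $\sigma=\frac12$. First,

$$G_\sigma(x,y)\asymp|x-y|^{2\sigma-n}\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}^{\sigma},\qquad|\nabla_xG_1(x,y)|\le C|x-y|^{1-n}. \tag{2.1}$$

Second, let $I_\alpha=c_\alpha|x|^{\alpha-n}$, $0<\alpha<n$, be the Riesz kernels. Extend $G_\sigma(\cdot,y)$ by zero outside $\Omega$. Then

$$G_\sigma(\cdot,y)=I_{2\sigma}*(\delta_y-\omega_y^\sigma), \tag{2.2}$$

where the harmonic measure $\omega^\sigma_y$ is a probability measure on $\mathbb R^n\setminus\Omega$. For $\sigma=1$ it has surface density at most $Cd(y)|y-z|^{-n}$ on $\partial\Omega$. For $\sigma=\frac12$ it has density at most $Cd(y)^{1/2}d(z)^{-1/2}|y-z|^{-n}$. Summing over dyadic annuli gives

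$$\omega^\sigma_y\{z:|z-y|>r\}\le C(d(y)/r)^{1/2}. \tag{2.3}$$

For fixed $y\in\Omega$ put $g_0=G_s(\cdot,y)$ and $g_j=G_1g_{j-1}$, extended by zero. Thus $g_k=\gamma G(\cdot,y)$. For $n\ge3$, the rule $I_\alpha*I_\beta=I_{\alpha+\beta}$ gives

$$0\le-\gamma\Delta_xG(x,y)=g_{k-1}(x)\le C|x-y|^{-2}. \tag{2.4}$$

**Lemma 4.** *With $\ell=|x-y|+d(x)$,*

$$\log d(x)-C\le H(x,y)\le C,\qquad|\nabla_xG|\le\frac C{|x-y|},\qquad|\nabla_xH|\le\frac C\ell. \tag{2.5}$$

*If $n\ge3$ and $d(x)<r_0$, then*

$$\nu(x)\cdot\nabla_xH(x,y)\ge c\,\frac{d(x)}{\ell^2}-C. \tag{2.6}$$

*Proof.* For $n=2$, (2.5) is classical. Let $n\ge3$ and $\omega=\omega_y^s$. By (2.2), $g_j$ equals $I_2*g_{j-1}$ minus the Newtonian potential of a finite positive measure on $\partial\Omega$. Iterating,

$$g_k=I_{2k}*g_0-\gamma T,\qquad T(x)=\sum_{j=1}^k\int|x-z|^{2j-n}\,d\mu_j(z),$$

with finite positive measures $\mu_j$ on $\partial\Omega$ depending on $y$.

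Let $\alpha\uparrow2k$ in $I_\alpha*I_{2s}=I_{\alpha+2s}$, and put $\gamma=\lim_{\beta\uparrow n}(n-\beta)c_\beta$. This yields

$$\int I_{2k}(x-w)\,[I_{2s}(w-y)-I_{2s}(w-z)]\,dw=\gamma\log\frac{|x-z|}{|x-y|}.$$

For fixed $x\ne y$ in $\Omega$, the integral of the absolute value is $O(\log(2+|z|))$ for $z\notin\Omega$. By (2.3) we may therefore integrate against $\omega$, and we obtain

$$H(x,y)=\int\log|x-z|\,d\omega(z)-T(x). \tag{2.7}$$

Since $|x-z|\le2\ell\,|y-z|/d(y)$, (2.3) gives

$$\log d(x)\le\int\log|x-z|\,d\omega(z)\le\log\ell+C. \tag{2.8}$$

As $G\ge0$, it follows that $T(x)\le\log(\ell/|x-y|)+C$. So $T\le C$ where $|x-y|\ge d(y)/2$. On the closed ball $|x-y|\le d(y)/2$, the formula for $T$ shows that all its values are comparable. Hence $0\le T\le C$ throughout $\Omega$.

Now (2.7) gives the bounds on $H$, and also $|\nabla_xH|\le C/d(x)$. By (2.1) and (2.4),

$$|\nabla_xG|\le C\int|x-w|^{1-n}|w-y|^{-2}\,dw\le C/|x-y|.$$

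This proves (2.5).

Let $\xi$ be the boundary point nearest to $x$, and let $z\notin\Omega$. The interior ball at $\xi$ and the inequality $|z-\xi|\le2|x-z|$ give

$$(x-z)\cdot\nu(x)\ge d(x)-\frac{|z-\xi|^2}{4r_0}\ge d(x)-\frac{|x-z|^2}{r_0}.$$

Differentiating (2.7), we get

$$\nu\cdot\nabla_xH\ge d(x)\int|x-z|^{-2}\,d\omega-C(1+T).$$

By Jensen's inequality and (2.8), the last integral is at least $c\ell^{-2}$. ∎

We will also use that $G$ is bounded below by a positive constant on compact subsets of $\Omega\times\Omega$. Moreover, (2.5) gives

$$\|G(x,\cdot)\|_r+\|G(\cdot,x)\|_r\le Cr\quad(r\ge1),\qquad\|\nabla Gf\|_\infty\le C\|f\|_3. \tag{2.9}$$

**Lemma 5.** *Let $n\ge3$. There is $\theta\in(0,r_0)$ such that $\mathbf e\cdot\nabla_xG(x,y)>0$ whenever $d(x)\le\theta|x-y|$, $|\mathbf e|=1$ and $\mathbf e\cdot\nu(x)\ge\frac12$.*

*Proof.* Fix $\xi\in\partial\Omega$ and put

$$R=|\xi-y|,\qquad D_t=\Omega\cap B_{tR}(\xi),\qquad \Gamma_j=\int_\Omega\frac{d(w)}{|w-\xi|^n}\,g_j(w)\,dw.$$

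We prove by induction that, for some $t_j=t_j(\Omega)>0$,

$$\sup_{D_{t_j}}g_j\le C\,\Gamma_j/R<\infty. \tag{2.10}$$

On $D_{1/2}$, (2.1) gives $g_0(w)\asymp R^{-n}d(w)^sd(y)^s$. This proves (2.10) for $j=0$, with any small fixed $t_0$.

Assume (2.10) for some $j<k$. Split $g_{j+1}=G_1g_j$ into integrals over $D_{t_j}$ and its complement. By (2.1), on $D_{t_j/2}$,

$$g_{j+1}\le CR^2\sup_{D_{t_j}}g_j+CR\,\Gamma_j\le CR\,\Gamma_j.$$

Also $-\Delta g_{j+1}=g_j$, and $g_{j+1}$ vanishes on $\partial\Omega$ near $\xi$. The scaled boundary $C^{1,1/2}$ estimate for the Poisson equation gives

$$|\nabla g_{j+1}(x)-\nabla g_{j+1}(\xi)|\le C\,\Gamma_j\,(|x-\xi|/R)^{1/2}\quad\text{in }D_{t_j/4}.$$

By the lower bound in (2.1) and Fatou's lemma, $\nabla g_{j+1}(\xi)=a\nu(\xi)$ with $a\ge c\Gamma_j$. Hence, for $t_{j+1}$ small,

$$\mathbf e\cdot\nabla g_{j+1}\ge c\,\Gamma_j\quad\text{in }D_{2t_{j+1}}\qquad\text{if }|\mathbf e|=1,\ \mathbf e\cdot\nu(\xi)\ge\tfrac12. \tag{2.11}$$

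Integrating along normals gives $g_{j+1}\ge c\Gamma_jd$ in $D_{t_{j+1}}$. So $\Gamma_{j+1}\ge cR^2\Gamma_j$, and (2.10) holds for $j+1$.

The lemma follows from (2.11) with $j=k-1$, taking $\xi$ to be the boundary point nearest to $x$. ∎

## 3. Proof of Theorem 3

The constant $\gamma'$ can be absorbed into $F_1$ and $F_2$, so we work with $G$.

Fix $\xi\in\partial\Omega$ and place the origin at $\xi-r_0\nu(\xi)$. For $r_0<\rho\le r_0+\delta_0$ put

$$\Sigma_\rho=\Omega\cap B_\rho(0),\qquad x^*=\rho^2x/|x|^2.$$

The exterior ball of radius $2r_0$ gives $|x|^2\ge r_0^2+\frac12|x-\xi|^2$ in $\Omega$. So, given a small $\varepsilon>0$, we can choose $\delta_0<r_0/3$, independently of $\xi$, with the following property. For $x\in\Sigma_\rho$ and $\mathbf e=x/|x|$, the segment $[x,x^*]$ lies in $B_\varepsilon(\xi)$, and $|\mathbf e-\nu|\le\varepsilon$ on it. The signed distance then increases along the segment at a rate between $\frac12$ and $1$. In particular, the segment lies in $\Omega$.

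**Lemma 6.** *Put $A(x,y)=G(x^*,y)-G(x,y)$. If $\varepsilon=\varepsilon(\Omega)$ is small, then for every $x\in\Sigma_\rho$,*

$$A(x,y)>0\ \text{ for a.e. }y\in\Omega\setminus\Sigma_\rho,\qquad A(x,y)+A(x,y^*)>0\ \text{ for a.e. }y\in\Sigma_\rho.$$

*Proof.* Let $h=d(x^*)\le\varepsilon$ and $b=|x^*-x|\le2h$. Put $L_0=2+1/\theta$ and $L_1=2+2L_0$.

*Far points.* If $|x-y|\ge L_0h$, Lemma 5 applies along all of $[x,x^*]$. Hence $A(x,y)>0$.

*Near points.* Let $|x-y|\le L_1h$. For $0\le t\le b$ put

$$d_t=d(x+t\mathbf e),\qquad\ell_t=|x+t\mathbf e-y|+d_t,\qquad a=\ell_0.$$

Then $d_0+t/2\le d_t\le d_0+t$, and so

$$\tfrac15(a+t)\le\ell_t\le2(a+t),\qquad\ell_t\le Ch\le C\varepsilon.$$

By (2.5) and (2.6),

$$H(x^*,y)-H(x,y)\ge cJ-C\varepsilon\int_0^b\frac{dt}{\ell_t},\qquad J:=\int_0^b\frac{d_t}{\ell_t^2}\,dt.$$

For $t\ge b/2$ we have $d_t\ge h/4$, so $J\ge cb/h$. We claim that $\int_0^b dt/\ell_t\le CJ$.

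* If $b\le2a$, then $h\le3a$, and the integral is at most $5b/a\le15b/h\le CJ$.
* If $b>2a$, the integral is at most $C\log(b/a)\le C\int_a^bt(a+t)^{-2}dt\le CJ$.

For small $\varepsilon$ we conclude that

$$H(x^*,y)-H(x,y)\ge cb/h>b/r_0\ge\log(\rho/|x|).$$

Equivalently,

$$A(x,y)>A_0(x,y):=\log\frac{\rho\,|x-y|}{|x|\,|x^*-y|}.$$

*Conclusion.* The inversion identities

$$\rho^2|x-y|^2-|x|^2|x^*-y|^2=(\rho^2-|x|^2)(|y|^2-\rho^2),\qquad|x^*-y^*|=\frac{\rho^2|x-y|}{|x||y|}$$

show that $A_0(x,y)\ge0$ for $|y|\ge\rho$, and that $A_0(x,y)+A_0(x,y^*)=0$. The first assertion follows.

Now let $y\in\Sigma_\rho$. The inversion is $2$-Lipschitz on $\{|x|\ge r_0\}$, so $|x-y^*|\le b+2|x-y|$ and $|x-y|\le b+2|x-y^*|$. Thus either both $y$ and $y^*$ are far points, or both are near points. In either case $A(x,y)+A(x,y^*)>0$. ∎

Let $f=F_1(v)$, so that $f\ge0$ and $f\not\equiv0$. Let $j(y)=(\rho/|y|)^{2n}$ be the Jacobian of the inversion, which exceeds $1$ on $\Sigma_\rho$. For $x\in\Sigma_\rho$,

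$$\begin{aligned}u(x^*)-u(x)={}&\int_{\Sigma_\rho}A(x,y^*)[f(y^*)-f(y)]\,dy+\int_{\Sigma_\rho}[A(x,y)+A(x,y^*)]f(y)\,dy\\&+\int_{\Sigma_\rho}A(x,y^*)(j(y)-1)f(y^*)\,dy+\int_{\Omega\setminus(\Sigma_\rho\cup\Sigma_\rho^*)}A(x,y)f(y)\,dy.\end{aligned}$$

By Lemma 6, the last three terms have a strictly positive sum. Hence

$$u(x^*)-u(x)>\int_{\Sigma_\rho}A(x,y^*)\,[F_1(v(y^*))-F_1(v(y))]\,dy, \tag{3.1}$$

and the analogous inequality holds for $v$. Here $0<A(x,y^*)\le G(x^*,y^*)\le C+\log\frac1{|x-y|}$.

Put

$$w_\rho(x)=\max\{u(x)-u(x^*),\,v(x)-v(x^*),\,0\},\qquad E_\rho=\{x\in\Sigma_\rho:w_\rho(x)>0\}.$$

By (3.1) and the Cauchy–Schwarz inequality,

$$\sup_{\Sigma_\rho} w_\rho\le C_*|E_\rho|^{1/2}\sup_{\Sigma_\rho} w_\rho,$$

where $C_*$ depends on the solution and the $F_i$, but not on $\rho$. So $E_\rho$ is empty as soon as $|E_\rho|<C_*^{-2}$.

Consider the set of $\rho\in(r_0,r_0+\delta_0]$ for which $E_\rho=\emptyset$. It contains all $\rho$ near $r_0$, and it is closed by continuity. It is also open. Indeed, at such a $\rho$, (3.1) makes both inequalities strict, so $|E_{\rho'}|\to0$ as $\rho'\to\rho$ by dominated convergence. Hence $E_\rho=\emptyset$ on the whole interval.

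Letting $\rho\downarrow|x|$ and varying $\xi$, we obtain

$$(x-z)\cdot\nabla u(x)\ge0,\quad(x-z)\cdot\nabla v(x)\ge0\qquad\text{if }x\in\Omega,\ \operatorname{dist}(z,\Omega)=r_0,\ |x-z|<r_0+\delta_0.$$

Finally, let $d(x)<\delta$ and $|\mathbf e-\nu(x)|<\delta$, and put $t=r_0+\delta_0/2$. For small $\delta$,

$$\operatorname{dist}(x-t\mathbf e,\Omega)\ge t-\delta-t\delta>r_0.$$

So the segment from $x$ to $x-t\mathbf e$ contains such a point $z$. This proves Theorem 3. ∎

## 4. The bounds in Theorem 1

Write $M=\max u$ and $N=\max v$. From $M\le CN^p$ and $N\le CM^q$ we get $M,N\ge c$.

**Integral bounds.** There is $\delta_1=\delta_1(\Omega)>0$ such that, with $\Omega'=\{x\in\Omega:d(x)\ge\delta_1\}$:

$$\text{each }x\in\Omega\setminus\Omega'\text{ has a set }\mathcal C_x\subset\Omega'\text{ with }|\mathcal C_x|\ge c,\text{ on which }u\ge u(x),\ v\ge v(x). \tag{4.1}$$

For $n\ge3$, apply Theorem 3 and take

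$$\mathcal C_x=\{x+t\mathbf e:\ |\mathbf e|=1,\ |\mathbf e-\nu(x)|<\delta/2,\ 2\delta_1<t<3\delta_1\}$$

with $\delta_1$ small. For $n=2$, (4.1) is stated in the proof of [KS2, Proposition 2.1], following [FLN].

By (4.1), $M$ and $N$ are attained in $\Omega'$. Also $\int_\Omega u^q\le C\int_{\Omega'}u^q$, and likewise for $v^p$. Since $G\ge c$ on $\Omega'\times\Omega'$, we have $v\ge c\int u^q$ and $u\ge c\int v^p$ on $\Omega'$. Hence $\int u^q\le C(\int v^p)^{1/p}$ and $\int v^p\le C(\int u^q)^{1/q}$. As $pq\ge1+\kappa$, this and (4.1) give

$$\int_\Omega u^q+\int_\Omega v^p\le C,\qquad u^q+v^p\le C\ \text{ on }\Omega\setminus\Omega'. \tag{4.2}$$

**Truncating the kernel.** Below, $\beta\ge1$ denotes a quantity depending only on $p,\Omega,\kappa$, which is bounded and tends to $1$ as $p\to\infty$. It may increase from line to line. Put

$$v_t(x)=\int\min\{G(x,y),t\}\,u^q(y)\,dy\le v(x).$$

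If $d(x)\ge\delta_1/2$ and $G(x,y)<t$, then $|x-y|\ge ce^{-t}$. So (2.5) and (4.2) give $|\nabla v_t|\le Ce^t$ on $\{d\ge\delta_1/2\}$.

For $x\in\Omega'$ it follows that $v\ge v_{p/n}(x)-1/p$ on a ball of radius $ce^{-p/n}/p$. By (4.2),

$$v_{p/n}(x)\le p^{-1}+(Cp^ne^p)^{1/p}\le\beta e\qquad(x\in\Omega'). \tag{4.3}$$

The function $t\mapsto v_t(x)/t$ is nonincreasing. Also $v-v_t\le CM^qe^{-nt}$ by (2.5). Put

$$\lambda=\max\Big\{1,\frac qp\log M\Big\},$$

and take $nt=p\lambda+\log p$. At a maximum point of $v$ in $\Omega'$ we obtain $N\le(nt/p)\beta e+C/p$. After increasing $\beta$,

$$N\le\beta e\lambda. \tag{4.4}$$

**Closing the estimate.** As in [KS1, KS2], we use that $u$ stays close to its maximum on a small ball. Since $|\nabla u|\le CN^p$ and $M\ge c$, we have $u^q\ge M^q/2$ on a ball of radius $c/(1+qN^p)$. By (4.2),

$$M^q\le C(1+qN^p)^n. \tag{4.5}$$

Together, (4.4) and (4.5) give

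$$N\le C\Big(1+\frac{\log q}p+\log_+N\Big).$$

Hence $N\le C(1+p^{-1}\log q)$. The bound for $M$ follows by symmetry. ∎

## 5. The upper bounds in Theorem 2

From now on we assume $q\ge p$, by symmetry, and write

$$\tau=\frac{\log q}p,\qquad P=\frac{pq}{p+q}.$$

Differentiation shows that

$$\psi(\lambda)=\frac{2\lambda}n-\phi(\lambda),\qquad\phi(\lambda):=\max_{1\le\sigma\le\lambda}\Big[1+\log\sigma-\Big(1-\frac2n\Big)\sigma\Big]. \tag{5.1}$$

For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that

$$\psi((1+\varepsilon)\lambda)-\psi(\lambda)\ge c_\varepsilon\lambda\qquad(\lambda\ge1). \tag{5.2}$$

Passing to subsequences, it suffices to treat the following two cases.

### 5.1. The case $q/p\to\infty$

By (4.5) and Theorem 1, $q\log M\le C(p+\log q)$. So $M\le1+o(1)$, as required. By (4.4), it remains to show that $\lambda\le(1+o(1))\Lambda(\tau)$. We may assume $\lambda>1$, so that $M^q=e^{p\lambda}$.

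*Step 1. We have*

$$|\{v>\beta e\sigma\}|\le Cp^2e^{-p\sigma}\qquad(\sigma\ge1). \tag{5.3}$$

We localize the Jensen argument of Brezis and Merle [BM]. By (2.5), with $r=Ce^{-p/n}$,

$$W(x):=v(x)-v_{p/n}(x)\le\int_{B_r(x)}\log\frac r{|x-y|}\,u^q(y)\,dy\qquad(x\in\Omega').$$

On $B_r(x)$ we have $G(x,\cdot)\ge p/n-C$. So (4.3) gives

$$\int_{B_r(x)}u^q\le m:=\frac{\beta e}{p/n-C}.$$

Let $\alpha=n-1/p$. Apply Jensen's inequality to the convex function $e^{\alpha t}-1$, which vanishes at $0$, and the subprobability measure $m^{-1}u^q\,dy$ on $B_r(x)$. Integrating in $x$,

$$\int_{\Omega'}(e^{\alpha W/m}-1)\,dx\le\frac1m\int_\Omega u^q\,dy\int_{B_r(0)}\Big(\frac r{|z|}\Big)^\alpha dz\le Cp^2e^{-p}.$$

Here $\alpha/m=(1+o(1))p/e$. After increasing $\beta$, the inequality $v>\beta e\sigma$ at a point of $\Omega'$ therefore implies $\alpha W/m>p(\sigma-1)$. For large $p$, (4.2) gives $v<e$ outside $\Omega'$. Chebyshev's inequality now yields (5.3) for $\sigma\ge1+1/p$. For smaller $\sigma$, (5.3) follows from $\int v^p\le C$.

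*Step 2. We have*

$$\|\Delta u\|_\infty\le Q,\qquad\text{where }\ Q=\exp\big(p\phi(\lambda)+o(p\lambda)\big)\ \text{ and }\ Q\ge1. \tag{5.4}$$

For $n=2$ this follows from (4.4), since $\phi(\lambda)=1+\log\lambda$. For $n\ge3$ we use (2.4) and the elementary inequality

$$\int f(y)|x-y|^{-2}dy\le C\|f\|_1^{1-2/n}\|f\|_\infty^{2/n}.$$

Let $\sigma_i=1+i/p$ for $i\ge0$. Split $v^p$ over the sets $\{v\le\beta e\}$ and $\{\beta e\sigma_i<v\le\beta e\sigma_{i+1}\}$. By (4.4), only indices with $\sigma_i\le\lambda$ occur, and there are at most $p\lambda$ of them.

The first set contributes at most $C(\beta e)^{2p/n}$, and $\phi(1)=2/n$. By (5.3), the $i$-th set contributes at most

$$C(\beta e\sigma_{i+1})^p\,(p^2e^{-p\sigma_i})^{1-2/n}\le Cp^2\beta^pe^{p\phi(\lambda)}.$$

Summing proves (5.4).

*Step 3.* Let $B$ be the ball of radius $(qQ)^{-1/2}$ about a maximum point of $u$ in $\Omega'$. By the mean value inequality, the average of $u$ over $B$ is at least $M-1/q$. By Jensen's inequality, the average of $u^q$ is at least $cM^q$. So (4.2) gives $e^{p\lambda}\le C(qQ)^{n/2}$.

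By (5.1), this says $\psi(\lambda)\le\tau+o(\lambda)$. By (5.2), $\lambda\le(1+o(1))\Lambda(\tau)$.

### 5.2. The case of bounded $q/p$

In this subsection constants may depend on $\sup q/p$. We have $\tau\to0$ and $M,N\le C$. Define $L$ by $e^{nL}=\max\{M^q,N^p\}$. It suffices to prove $nL\le(1+o(1))P$. We may assume $nL\ge P$, so $L\asymp p$.

Let $x_0\in\Omega'$ be a point where $\max\{u^q,v^p\}=e^{nL}$. Put $\varepsilon=e^{-L}p^{-1/n}$. For $|y|<\varepsilon^{-1/2}$ define

$$U_p(y)=e^{-nL}u^q(x_0+\varepsilon y),\qquad V_p(y)=e^{-nL}v^p(x_0+\varepsilon y),$$

and extend both by zero. Then $0\le U_p,V_p\le1$. Under the change of variables, $u^q\,dx=p^{-1}U_p\,dy$ and $v^p\,dx=p^{-1}V_p\,dy$. Since $G(x_0,\cdot)\ge cp$ on $B_{\sqrt\varepsilon}(x_0)$ and $M,N\le C$, we have $\int(U_p+V_p)\le C$.

Let $K(y)=y/|y|^2$. By (2.5) and (4.2), locally uniformly in $y$,

$$\varepsilon\nabla u(x_0+\varepsilon y)=-p^{-1}K*V_p(y)+O(\sqrt\varepsilon),$$

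and similarly for $v$. Put $a_p=(q/p)e^{-nL/q}$ and $b_p=e^{-nL/p}$. Then

$$\nabla U_p=-a_pU_p^{1-1/q}\,(K*V_p+o(1)),\qquad\nabla V_p=-b_pV_p^{1-1/p}\,(K*U_p+o(1)).$$

The convolutions are uniformly bounded. Along a subsequence, $a_p\to a>0$ and $b_p\to b>0$, and $(U_p,V_p)$ converges locally uniformly to a pair $U,V\in L^1\cap L^\infty$ with $\max\{U(0),V(0)\}=1$. The convolutions also converge, because $K$ decays at infinity and the masses are bounded. Thus

$$\nabla U=-aU\,K*V,\qquad\nabla V=-bV\,K*U.$$

Neither function vanishes identically, since the other would then be the constant $1$, which is not integrable.

Let $X(y)=\chi(y/R)\,y$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. Testing both equations with $X$ gives the Pohozaev identity

$$\int\Big(\frac Ua+\frac Vb\Big)\operatorname{div}X=\iint\frac{(X(y)-X(w))\cdot(y-w)}{|y-w|^2}\,U(y)V(w)\,dy\,dw.$$

The fields $X$ are uniformly Lipschitz. Letting $R\to\infty$ by dominated convergence and dividing by $n\int U\int V$, we get

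$$\frac1{a\int V}+\frac1{b\int U}=\frac1n. \tag{5.5}$$

Finally, $G(x_0,x_0+\varepsilon y)\ge L-\log|y|-C$. Hence

$$e^{nL/q}\ge u(x_0)\ge(1-o(1))\frac Lp\int V,\qquad e^{nL/p}\ge v(x_0)\ge(1-o(1))\frac Lp\int U.$$

These inequalities say that $L/q\le(1+o(1))/(a\int V)$ and $L/p\le(1+o(1))/(b\int U)$. Adding them and using (5.5) gives $nL\le(1+o(1))P$. ∎

## 6. Optimality

We keep $q\ge p$. Since $M,N\ge c$, Theorem 1 only requires existence and the bound $N\ge c\tau$ for large $\tau$.

### 6.1. Least-energy solutions

Let $n$ be even, so that $G$ is symmetric. Put

$$S=\sup\Big\{\iint G(x,y)f(x)g(y)\,dx\,dy:\ \|f\|_{1+1/q}=\|g\|_{1+1/p}=1\Big\}.$$

The kernel lies in $L^r(\Omega\times\Omega)$ for every finite $r$, so $G:L^{1+1/p}\to L^{q+1}$ is compact. The supremum is therefore attained, at nonnegative functions $f=\hat u^q$ and $g=\hat v^p$. They satisfy

$$G(\hat v^p)=S\hat u,\qquad G(\hat u^q)=S\hat v,\qquad\|\hat u\|_{q+1}=\|\hat v\|_{p+1}=1.$$

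Hence

$$u=S^{-\frac{p+1}{pq-1}}\,\hat u,\qquad v=S^{-\frac{q+1}{pq-1}}\,\hat v \tag{6.1}$$

is a solution.

Define $h>1$ by $\frac1h=\frac1{p+1}+\frac1{q+1}$. For any solution, testing $S$ with multiples of $(u^q,v^p)$ gives $E^{1/h-1}\le S$, with equality for (6.1). So the least-energy solutions are exactly those of the form (6.1).

We estimate $S$ as in [GP, Lemma 2.3]. We have $G(x,y)\le\Phi(x-y)$, where $\Phi=\log_+(C/|\cdot|)$ satisfies $|\{\Phi>t\}|=C'e^{-nt}$. Young's inequality gives $S\le\|\Phi\|_h=(C'\Gamma(h+1))^{1/h}/n$. For a lower bound, take $f$ and $g$ constant on an interior ball of radius $e^{-h/n}$ and zero elsewhere. With Stirling's formula, we obtain

$$S\le Cp\ \text{ always},\qquad S=(1+o(1))\frac P{ne}\ \text{ as }p\to\infty. \tag{6.2}$$

Thus the factors in (6.1) are at least $c$, and they tend to $1$ as $p\to\infty$. It suffices to bound $\max\hat u$ and $\max\hat v$ from below.

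### 6.2. The factors $e^{p/(p+q)}$ and $e^{q/(p+q)}$

Let $p\to\infty$. Suppose that $\min\{\|f\|_\infty,\|g\|_\infty\}\le e^{\vartheta P}$ along a subsequence, for some fixed $\vartheta\in(0,1)$. Put $t=\vartheta P/n$.

Since $\|f\|_1,\|g\|_1\le1$, the kernel $(\Phi-t)_+$ contributes at most $Ce^{-nt}e^{\vartheta P}=C$ to $S$. The function $a\mapsto a^{h-1}e^{-na}$ increases on $[0,t]$ for large $p$, so

$$\|\min\{\Phi,t\}\|_h^h=C'\int_0^tha^{h-1}e^{-na}\,da\le C'h\,t^he^{-nt}.$$

Young's inequality now gives $S\le(1+o(1))\,\vartheta e^{-\vartheta}P/n$. This contradicts (6.2), because $\vartheta e^{-\vartheta}<1/e$. Therefore

$$M\ge(1-o(1))\,e^{p/(p+q)},\qquad N\ge(1-o(1))\,e^{q/(p+q)}.$$

This proves equality in Theorem 2 for $u$, and for $v$ when $\tau\to0$.

### 6.3. Exponentially separated exponents

Fix $\tau_0>0$. Assume $\tau\ge\tau_0$ and that $q$ is large. Constants may now depend on $\tau_0$. Write $G_x=G(x,\cdot)$ and $\eta=C_1(\log q)/q$, with $C_1$ large.

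*Step 1: $\|G_x\|_{p+1}\le(1+\eta)S$ for $x\in\Omega'$.*

By (2.5), $\|G_x\|_r\asymp r$ for $r\ge1$. Let $w=G\big((G_x/\|G_x\|_{p+1})^p\big)$. Then $w(x)=\|G_x\|_{p+1}$ and $\|w\|_{q+1}\le S$. By (2.9), $|\nabla w|\le C^p$. So $w\ge(1-1/q)w(x)$ on a ball of radius $C^{-p}/q$. Integrating $w^{q+1}$ over this ball and using $p\le\tau_0^{-1}\log q$ proves the claim.

By Hölder's inequality and (4.1), it follows that $\hat u\le1+\eta$ in $\Omega$.

*Step 2: an estimate for the diameter of $Z=\{x\in\Omega':\hat u(x)^q\ge1/q\}$.*

For $a,b\ge0$ put

$$\mathcal D(a,b)=\frac{a^{p+1}-b^{p+1}}{p+1}-b^p(a-b)=p(a-b)^2\int_0^1(1-t)\big(ta+(1-t)b\big)^{p-1}dt.$$

The last expression is at least $a^{p-1}(a-b)^2/(p+1)$. As a function of $b$, the sum $\mathcal D(a,b)+\mathcal D(a',b)$ is smallest at $b=(a+a')/2$. Hence

$$\mathcal D(a,b)+\mathcal D(a',b)\ge\frac{a^{p-1}(a-a')^2}{4(p+1)}.$$

For $x\in Z$ we have $\int G_x\hat v^p=S\hat u(x)\ge(1-\eta)S$. With Step 1, this gives

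$$\int\mathcal D(G_x/S,\hat v)\le\frac{(1+\eta)^{p+1}-1}{p+1}+\eta\le C\eta.$$

So for $x,x'\in Z$,

$$\int(G_x/S)^{p-1}(G_x-G_{x'})^2\le CpS^2\eta\le C(\log q)^4/q. \tag{6.3}$$

Choose $x,x'\in Z$ with $|x-x'|=\varepsilon:=\operatorname{diam}Z$. (The mass bound in Step 3 shows that $\varepsilon>0$.) Let $y$ lie in the ball of radius $r/4$ about $x+r(x-x')/\varepsilon$. Then

$$\log\frac{|y-x'|}{|y-x|}\ge\frac12\log\Big(1+\frac\varepsilon{2r}\Big)\ge\frac\varepsilon2\log\Big(1+\frac1{2r}\Big).$$

By (2.5), $|H(x,y)-H(x',y)|\le C\varepsilon$. So for $r\le c_0$, with $c_0$ small, we have $G_x-G_{x'}\ge c\min\{1,\varepsilon/r\}$ on that ball. Now (6.3) yields

$$\Big(\frac{\log(1/r)-C}S\Big)^{p-1}r^n\min\{1,\varepsilon/r\}^2\le\frac{C(\log q)^4}q\qquad(0<r\le c_0). \tag{6.4}$$

*Step 3: a small diameter forces a large maximum.*

If $\varepsilon$ is small, no set $\mathcal C_x$ from (4.1) fits inside $Z$. Hence $\hat u^q<1/q$ on all of $\Omega\setminus Z$. From $\int\hat u^{q+1}=1$ and $\hat u\le1+\eta$ we get $\int_Z\hat u^q\ge1-2\eta$. Evaluating $S\hat v=G(\hat u^q)$ at a point of $Z$ gives

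$$\max\hat v\ge(1-2\eta)\,\frac{\log(1/\varepsilon)-C}S. \tag{6.5}$$

**Proof of Theorem 1(a).** Take $\tau_0=1$. Put $r=e^{-C_2p}$, with $C_2$ so large that $r\le c_0$ and the first factor in (6.4) is at least $1$. Then $\log(1/\varepsilon)\ge\frac14\log q-Cp$. For large $\tau$, (6.5) and (6.2) give $N\ge c\tau$. ∎

**End of the proof of Theorem 2.** Let $p\to\infty$ with $\tau\ge\tau_0$, so that $P\sim p$. Write $\varepsilon=e^{-p\mu/n}$ and take $r=e^{-p\sigma/n}$ with $\sigma\ge1$. Taking logarithms in (6.4) and using (6.2),

$$1+\log\sigma-\sigma-\frac2n(\mu-\sigma)_+\le-\tau+o(\sigma+\tau).$$

The choice $\sigma=1$ shows that $\mu>1$ for large $p$. Maximizing over $\sigma\in[1,\mu]$ and using (5.1) gives $\psi(\mu)\ge\tau-o(\mu+\tau)$. Since $\tau\le\Lambda(\tau)$, (5.2) implies $\mu\ge(1-o(1))\Lambda(\tau)$. By (6.5) and (6.2),

$$N\ge(1-o(1))\,e\mu\ge(1-o(1))\,e\,\Lambda(\tau).$$

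Together with Section 6.2, this covers all sequences after passing to subsequences. ∎

### 6.4. Proof of Theorem 1(b)

Let $\Omega=B_R(0)$ and $n\ge3$.

*Existence.* Let $\mathcal K$ be the closed convex set of continuous, radially nonincreasing functions $w\ge0$ on $\overline\Omega$ with $w(0)=1$. Put $\mathcal Tw=G((Gw^q)^p)$. This function is radial and superharmonic, hence radially nonincreasing. Monotonicity of $w$ gives $Gw^q\ge c\|w^q\|_1$ on $B_{R/2}$. With (2.9),

$$\|\nabla\mathcal Tw\|_\infty\le C_p\|w^q\|_1^p\le C_p'\,\mathcal Tw(0).$$

So $w\mapsto\mathcal Tw/\mathcal Tw(0)$ is a continuous compact self-map of $\mathcal K$. It has a fixed point by Schauder's theorem. Since $pq\neq1$, a multiple $u$ of this fixed point satisfies $u=\mathcal Tu$. Then $(u,Gu^q)$ is a radially nonincreasing solution.

*Lower bound.* Take any such solution, with $\tau$ large. The upper bounds in Theorem 1 give $M\le C$ and $N^p\le q^{1/4}$. By (2.9) and Minkowski's inequality,

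$$c\le M\le C\|v\|_{2p}^p\le C\min\Big\{\Big(Cp\int u^q\Big)^p,\ \Big(N^p\int v^p\Big)^{1/2}\Big\}.$$

Hence $\int u^q\ge c/p$ and $\int v^p\ge cq^{-1/4}$.

By (2.1), the kernel $-\Delta_xG$ is at least $c$ on $B_{R/2}\times B_{R/2}$. Since $v$ is radially nonincreasing, $-\Delta u\ge cq^{-1/4}$ on $B_{R/2}$. Radial integration and monotonicity give $u\le M-cq^{-1/4}|x|^2$ in $\Omega$. With (4.5),

$$u^q(x)\le Cq^{2n}\exp(-cq^{3/4}|x|^2).$$

For large $\tau$, at least half of $\int u^q$ therefore lies in $\{|x|\le q^{-1/4}\}$. Consequently

$$N=v(0)\ge\Big(\frac14\log q-C\Big)\frac cp\ge c'\tau.\qquad∎$$
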